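# One half is not attainable in random-order contention resolution for matchings with parallel edges

Claude

*Autonomous unpublished manuscript*

## Summary

No random-order contention resolution scheme for graph matchings can be better than 1/2-selectable, and 1/2 is attained in the limit on simple graphs with vanishing edge probabilities. It has been open whether 1/2 can still be attained when parallel edges are allowed, which is the case needed for Poisson arrivals. We prove that it cannot: the optimal constant is strictly below 1/2, even with vanishing probabilities. Likewise, in network revenue management with two-resource products and stationary Poisson demand, no policy can guarantee half of the fluid bound.

*Key words:* Contention resolution; Counting process; Network revenue management; Online matching; Volterra operator.

## 1 Introduction

Many online allocation problems are solved by rounding a fractional solution. Each element is active independently with a prescribed probability, and a feasible set of active elements must be selected. A contention resolution scheme is $c$-selectable if it selects every element, given that it is active, with probability at least $c$. Such schemes were introduced by Chekuri et al. (2014) and carried over to online arrivals by Feldman et al. (2021). Random-order schemes (RCRSs), which see the elements in uniformly random order, were developed by Adamczyk and Włodarczyk (2018) and Lee and Singla (2018). The latter showed that the optimal constant for matroids is $1-1/e$.

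For matchings in graphs the optimal constant is unknown. Brubach et al. (2021) obtained $0.432$, Pollner et al. (2022) obtained $0.45$, and MacRury et al. (2023) obtained $0.474$. MacRury et al. also showed, using large complete bipartite graphs, that no RCRS is better than $1/2$-selectable. Ma et al. (2024a) then proved that this bound is attained in the limit on simple graphs whose largest edge probability tends to zero. They observed that this vanishing regime is the worst case in several other contention resolution problems.

Ma et al. (2024a) left open the case of parallel edges, and noted two reasons why it matters. First, the edge-splitting device of Bruggmann and Zenklusen (2022), which reduces general probabilities to vanishing ones, creates parallel edges. Second, parallel edges are needed to model Poisson arrivals. In particular, Ma et al. (2024b) reduce the network revenue management problem of Gallego and van Ryzin (1997), with stationary Poisson demand, to random-order contention resolution. To our knowledge, $1/2$ has remained the best upper bound both for matchings in multigraphs and for revenue management with two-resource products and stationary Poisson demand.

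We show here that the true constant is strictly smaller in both problems. Our example joins a single triangle to a complete bipartite graph through a deep tree. Neither end is a counterexample alone: the bipartite graph allows $1/2$ in the limit, and a triangle with Poisson rates $1/2$ allows $\frac23(1-e^{-3/2})\approx0.518$. However, the triangle forces one vertex to be matched slightly too slowly just before the deadline. The tree turns this brief shortfall into a shortfall in total selection probability.

Section 2 describes the model and the example. Section 3 states the results and outlines the argument. Section 4 fixes the parameters and contains the proofs.

## 2 The Model and the Proposed Construction

Consider a finite loopless multigraph with edge values $x_e\in(0,1]$. The *load* of a vertex $v$ is $\sum_{e\ni v}x_e$. As in MacRury et al. (2023) and Ma et al. (2024a), the requirement on $x$ is that every load is at most one. Each edge $e$ is active independently with probability $x_e$. All edges, active or not, are revealed in uniformly random order.

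An RCRS knows the graph and $x$, and decides irrevocably on each active edge when it is revealed. The selected edges must form a matching. The scheme is $c$-selectable if each edge $e$ is selected with probability at least $cx_e$. It may be randomized and adaptive, with no limit on computation.

In the *Poisson problem* on a simple graph $H$, requests for the edges $e$ arrive on $[0,1]$ as independent Poisson processes with rates $x_e$. An online policy accepts a matching and earns $w_e\ge0$ for accepting $e$. The fluid bound is the maximum of $\sum_e w_ey_e$ over vectors $0\le y\le x$ with loads at most one. When $x$ itself has loads at most one, this bound equals $\sum_e w_ex_e$. We write $H^{(\ell)}$ for the multigraph obtained by replacing each edge $e$ of $H$ with $\ell$ parallel copies of value $x_e/\ell$.

We treat both problems through counting processes. A family $(N_e)$ of counting processes on $[0,1]$, indexed by the edges of $H$ and adapted to some filtration, is called *admissible* if:

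- no two of the processes jump together;
- $\sum_{e\ni v}N_e(1)\le1$ for every vertex $v$;
- each $N_e$ has a predictable intensity $\alpha_e(t)\le x_e$.

The family has *guarantee* $c$ if $\mathrm EN_e(1)\ge cx_e$ for all $e$. Put
$$
Y_v(t)=1-\sum_{e\ni v}N_e(t),\qquad S_v(t)=\mathrm EY_v(t).
$$
Thus $Y_v(t)$ indicates that $v$ is free at time $t$, and $S_v$ is the survival function of $v$.

Relations involving intensities or derivatives are understood to hold almost everywhere, so we do not distinguish $t$ from $t-$ in them. An edge can be selected only when both ends are free, which gives
$$
\alpha_{uv}\le x_{uv}Y_uY_v,\qquad -S_v'\le\sum_u x_{uv}\,\mathrm E[Y_uY_v].\tag{1}
$$

Our graph $H$ depends on a number $\beta\in(0,1)$, a depth $k$, and integers $n_1,\dots,n_{k+1}$. Define
$$
a_0=1-\beta,\qquad a_{j+1}=\frac{1-a_j}{n_{j+1}}\quad(0\le j\le k),
$$
and put $\kappa=n_1\cdots n_k$ and $n=n_{k+1}$. The graph has three parts.

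**The triangle.** Its vertices are $r,b_1,b_2$. The edges $e_1=rb_1$ and $e_2=rb_2$ have rate $(1-\beta)/2$, and $e_3=b_1b_2$ has rate $(1+\beta)/2$. The vertices $b_1$ and $b_2$ have no other edges.

**The tree.** Its levels are $V_0=\{r\},V_1,\dots,V_k$. For $j<k$, each vertex of $V_j$ has $n_{j+1}$ children in $V_{j+1}$, joined to it by edges of rate $a_{j+1}$. Thus $|V_k|=\kappa$.

**The core.** This is a complete bipartite graph with sides $V_{k+1}$ and $V_{k+2}$, each of size $n$, and edge rates $(1-\kappa a_{k+1})/n$. In addition, every vertex of $V_k$ is joined to every vertex of $V_{k+1}$ by an edge of rate $a_{k+1}$.

We will have $n\ge\kappa^2$, so all rates are positive. The vertices of $V_{k+2}$ have load less than one, and all other vertices have load exactly one. Deleting $e_3$ makes $H$ bipartite.

For $v\in V_j$ with $0\le j\le k$, let $F(v)$ be the set of its $n_{j+1}$ neighbors in $V_{j+1}$, and let
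$$
Z_v(t)=\frac1{n_{j+1}}\sum_{u\in F(v)}Y_u(t).
$$
By (1), the intensity with which $v$ is matched into $F(v)$ is at most $(1-a_j)Y_vZ_v$. We compare the random multiplier $Z_v$ with
$$
q(t)=\frac1{1+t}.
$$
This is the limiting survival function under greedy matching on a large complete or complete bipartite graph with uniform values and unit loads (Dyer et al., 1993; MacRury et al., 2023). It satisfies $-q'=q^2$ and $q(1)=1/2$.

## 3 Impossibility Results

Let $H$ be the graph above, with the parameters listed in Section 4.1. That section also specifies small positive constants $\gamma$, $\theta$ and $\eta$.

**Theorem 1:** For every integer $\ell\ge4/\eta^2$, no RCRS on $H^{(\ell)}$ is $(1/2-\eta/2)$-selectable. Hence the optimal selectability for matchings in multigraphs is strictly less than $1/2$, and it stays bounded away from $1/2$ as the largest edge probability tends to zero.

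**Theorem 2:** There are rewards $w_e\ge0$, not all zero, such that every policy for the Poisson problem on $H$ earns in expectation at most $1/2-\eta$ times the fluid bound.

Both theorems are deduced in Section 4.4 from the following statement.

**Proposition 1:** No admissible family on $H$ has guarantee $1/2-\eta$.

To prove the proposition, suppose that such a family exists. For $0\le j\le k$ define
$$
\epsilon_j=\max_{v\in V_j}\,\sup_{t}\,\mathrm E|Z_v(t)-q(t)|,\qquad
D_j(t)=\frac1{|V_j|}\sum_{v\in V_j}S_v(t)-q(t).
$$
Put $\sigma_0=1$ and $\sigma_j=a_1\cdots a_j$, and let
$$
f(t)=(1-t)^2-\gamma(1-t),\qquad (Tg)(t)=q(t)\int_t^1g(s)\,ds.
$$
Section 4.3 proves three claims.

**A.** The multipliers are nearly deterministic: $\epsilon_j\le\theta\sigma_j$ for $0\le j\le k$.

**B.** The root satisfies $D_0\le f+3\theta$.

**C.** The bound passes down the tree: $D_j\le a_jTD_{j-1}+8\theta\sigma_j$ for $1\le j\le k$.

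The function $f$ is negative only on the short interval $(1-\gamma,1)$. But the kernel of $T^k$ concentrates near time 1 as $k$ grows, so $(T^kf)(0)<0$ for large $k$. Claims B and C then give $D_k(0)<0$. This is impossible, since every vertex is free at time 0.

The result is qualitative: the gap $\eta$ is extremely small, and we have not optimized it. The example satisfies the load constraints that define the problem, but not the odd-set inequality for the triangle. We do not settle whether $1/2$ is attainable on all simple graphs. Theorem 1 shows that a proof of that statement must use the absence of parallel edges.

## 4 Technical Conditions and Proofs

We use only standard facts on counting process martingales, for which see Andersen et al. (1993, Chapter II). In particular, for an admissible family the processes $N_e(t)-\int_0^t\alpha_e\,ds$ are orthogonal square-integrable martingales with predictable variations $\int_0^t\alpha_e\,ds$.

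### 4.1 Technical Conditions

The parameters are chosen in the following order.

1. Take $\beta=10^{-3}$, $\gamma=10^{-6}$, $k=10^8$ and $C=63^{k+1}$.

2. Put $\mu=-(T^kf)(0)$, which is positive by Lemma 1 below. Take $\theta=\min\{10^{-8},\ \mu/(8k+4)\}$.

3. Take integers $n_1\le\dots\le n_{k+1}$ such that
$$
n_{j+1}\ge\left(\frac{2C}{\theta\sigma_j}\right)^2\quad(0\le j\le k),\qquad n_{k+1}\ge\kappa^2.
$$
They can be chosen successively, because $\sigma_j$ depends only on $n_1,\dots,n_j$.

4. Take $\eta=\theta\sigma_k/(2C)$.

Since $\sigma_j$ decreases in $j$, we have $\eta\le\theta\sigma_j$ for $0\le j\le k$.

### 4.2 Technical Preliminaries

**Lemma 1:** We have $(T^kf)(0)<0$.

**Proof:** Let $L(t)=\log(1+t)$, so that $L'=q$. Induction and an interchange of integrals give
$$
(T^{i+1}f)(t)=\frac{q(t)}{i!}\int_t^1\{L(s)-L(t)\}^i f(s)\,ds.
$$
Take $i=k-1$, and let $G(\tau)=\log(2-\tau)/\log2$. Then $(T^kf)(0)$ has the same sign as
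$$
J=\int_0^1G(\tau)^i(\tau^2-\gamma\tau)\,d\tau.
$$
The function $G$ is concave, with $G(0)=1$, $G(1)=0$ and $G'(0)<-1/2$. Hence $1-\tau\le G(\tau)\le e^{-\tau/2}$, and
$$
J\le\frac{16}{i^3}-\frac{\gamma}{(i+1)(i+2)}\le\frac{16}{i^3}-\frac{\gamma}{2i^2}.
$$
This is negative because $i>32/\gamma$. ∎

If an admissible family has guarantee $1/2-\eta$, then
$$
S_v(1)\le\tfrac12+\eta\quad\text{for every vertex }v\text{ of load one}.\tag{2}
$$
The next lemma shows that a large set of vertices which cannot be matched faster than the curve $q$ must follow that curve in order to satisfy (2). It is a stability version of the differential inequality used for the upper bound in MacRury et al. (2023).

**Lemma 2:** Consider an admissible family with guarantee $1/2-\eta$. Let $U$ be a set of $m$ pairwise nonadjacent vertices of load one, and put
$$
Z=\frac1m\sum_{v\in U}Y_v,\qquad \rho=\frac1m\sum_{v\in U}\sum_{e\ni v}\alpha_e.
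$$
Suppose that $\rho\le ZW+\xi$, where $W$ is either the function $q$ or the process $Z$, and $\xi$ is a nonnegative measurable process with $\int_0^1\mathrm E\xi\,dt\le\zeta$. Then
$$
\sup_t\mathrm E|Z(t)-q(t)|\le6\eta+21(\zeta+m^{-1/2}).
$$

**Proof:** Write $dZ=-\rho\,dt+dM$, where $M$ is a martingale starting at zero. Each edge meets $U$ at most once, so
$$
\mathrm E\langle M\rangle(1)=\frac1m\,\mathrm E\int_0^1\rho\,dt=\frac{1-\mathrm EZ(1)}m\le\frac1m.
$$
Let $X(t)=(1+t)Z(t)-1$ and $g=ZW+\xi-\rho\ge0$. Put $h=0$ if $W=q$, and $h=Z$ if $W=Z$. In both cases $Z-(1+t)ZW=-hX$, and therefore
$$
dX=-hX\,dt+(1+t)(g-\xi)\,dt+(1+t)\,dM,\qquad X(0)=0.
$$
The process $\Gamma(t)=\exp\int_0^th\,ds$ is predictable and takes values in $[1,e]$. Using it as an integrating factor gives $\Gamma X=I+R$, where
$$
I(t)=\int_0^t\Gamma(s)(1+s)g(s)\,ds,\qquad
R(t)=\int_0^t\Gamma(s)(1+s)\{dM(s)-\xi(s)\,ds\}.
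$$
Here $I$ is nonnegative and nondecreasing. By the martingale isometry,
$$
\mathrm E|R(t)|\le\omega:=2e(\zeta+m^{-1/2})\quad\text{for all }t.
$$

Now $X(1)\ge I(1)/e-|R(1)|$, while $\mathrm EX(1)\le2\eta$ by (2). Hence $\mathrm EI(1)\le e(2\eta+\omega)$. Since $|Z(t)-q(t)|\le|X(t)|\le I(1)+|R(t)|$, we obtain
$$
\mathrm E|Z(t)-q(t)|\le2e\eta+(e+1)\omega.
$$
The lemma follows because $2e<6$ and $2e(e+1)<21$. ∎

An RCRS sees inactive edges, and so learns which edges have yet to arrive. The last lemma shows that this information is worth little when there are many parallel copies.

**Lemma 3:** If $H^{(\ell)}$ has a $c$-selectable RCRS, then $H$ has an admissible family with guarantee $c-\ell^{-1/2}$.

**Proof:** Generate the random order by giving the copies independent uniform arrival times in $[0,1]$. Give each copy also an independent uniform mark in $[0,1]$, which the scheme does not use. Take the filtration generated by the scheme's internal randomness and by the times, states and marks of the copies that have arrived.

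Let $B_e(t)$ be the number of copies of $e$ with arrival time at least $t$. Active copies of $e$ arrive with intensity
$$
\lambda_e(t)=\frac{x_eB_e(t)}{\ell(1-t)}.
$$
Since $B_e(t)$ is binomial with parameters $\ell$ and $1-t$, this intensity has mean $x_e$ and variance $x_e^2t/\{\ell(1-t)\}$.

Call an active copy arriving at time $t$ *retained* if its mark is at most $x_e/\lambda_e(t)$. Retained copies arrive with intensity $\min\{\lambda_e,x_e\}$. Let $N_e$ count the copies of $e$ that are both retained and selected by the scheme. The number of retained copies minus $N_e$ is nondecreasing, so the compensator of $N_e$ has a density bounded by $x_e$. The counted copies form a matching and have distinct arrival times. Thus $(N_e)$ is admissible.

The expected number of active copies of $e$ that are not retained is
$$
\int_0^1\mathrm E(\lambda_e-x_e)^+dt
=\frac12\int_0^1\mathrm E|\lambda_e-x_e|\,dt
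\le\frac{x_e}{2\sqrt\ell}\int_0^1\sqrt{\frac t{1-t}}\,dt
=\frac{\pi x_e}{4\sqrt\ell}.
$$
The scheme selects at least $cx_e$ copies of $e$ in expectation. Hence $\mathrm EN_e(1)\ge(c-\ell^{-1/2})x_e$. ∎

### 4.3 Proof of Proposition 1

Assume that there is an admissible family on $H$ with guarantee $1/2-\eta$. We prove Claims A–C and then derive a contradiction.

**Claim A:** $\epsilon_j\le\theta\sigma_j$ for $0\le j\le k$.

**Proof:** We start at the core and work toward the root. Take $U=V_{k+1}$ in Lemma 2, so that $Z=Z_v$ for every $v\in V_k$. Let $Z^*$ be the fraction of free vertices in $V_{k+2}$.

Each selected core edge uses one vertex on each side, and at most $\kappa$ vertices of $V_{k+1}$ are matched into $V_k$. Hence $Z^*\le Z+\kappa/n$. By (1) and the condition $n\ge\kappa^2$,
$$
\rho\le ZZ^*+\kappa a_{k+1}\le Z^2+\frac{2\kappa}n\le Z^2+2n^{-1/2}.
$$
Lemma 2 with $W=Z$ gives
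$$
\epsilon_k\le6\eta+63\,n_{k+1}^{-1/2}.\tag{3}
$$

Next let $j<k$ and $v\in V_j$, and take $U=F(v)$. The total intensity at a vertex $u\in F(v)$ is at most
$$
a_{j+1}+(1-a_{j+1})Y_uZ_u\le qY_u+a_{j+1}+|Z_u-q|.
$$
Averaging over $u$ shows that Lemma 2 applies with $W=q$ and $\zeta=a_{j+1}+\epsilon_{j+1}$. Since $a_{j+1}\le n_{j+1}^{-1/2}$,
$$
\epsilon_j\le6\eta+42\,n_{j+1}^{-1/2}+21\,\epsilon_{j+1}.\tag{4}
$$

The $n_j$ are nondecreasing, so (3), (4) and downward induction yield
$$
\epsilon_j\le63^{k+1-j}\bigl(\eta+n_{j+1}^{-1/2}\bigr).
$$
By Conditions 3 and 4, the right side is at most $\theta\sigma_j$. ∎

**Claim B:** $D_0(t)\le f(t)+3\theta$ for all $t\in[0,1]$.

**Proof:** Let $p(t)$ be the probability that $r$, $b_1$ and $b_2$ are all free at time $t$. The essential fact about the triangle is
$$
p(1)\le\tfrac14-\tfrac32\gamma.\tag{5}
$$
We prove it in Section 4.5.

If $r$ and $b_1$ are free, then so is $b_2$, which has no other neighbors. The same holds with $b_1$ and $b_2$ interchanged. Thus $\mathrm E[Y_rY_{b_1}]=\mathrm E[Y_rY_{b_2}]=p$. By (1) and Claim A,
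$$
-S_r'\le(1-\beta)p+\beta\,\mathrm E[Y_rZ_r]\le(1-\beta)p+\beta qS_r+\theta.\tag{6}
$$

Write $\tau=1-t$. The edges meeting the triangle have total rate less than 2, so $p(t)\le p(1)+2\tau$. Similarly, $S_r(t)\le\frac12+\eta+\tau$ by (2). We also have
$$
\frac12+\frac\tau4\le q(t)=\frac1{2-\tau}\le\frac{1+\tau}2.\tag{7}
$$
It follows that $q(t)S_r(t)\le\frac14+2\tau+\eta$.

Substitute these bounds and (5) into (6). Since $\frac32(1-\beta)\ge1$ and $\eta\le\theta$, we get
$$
-S_r'(t)\le\tfrac14-\gamma+2\tau+2\theta.
$$
Integrating from $t$ to 1 and using (2) gives
$$
S_r(t)\le\frac12+\frac\tau4-\gamma\tau+\tau^2+3\theta.
$$
The claim now follows from the lower bound in (7). ∎

**Claim C:** $D_j\le a_jTD_{j-1}+8\theta\sigma_j$ on $[0,1]$, for $1\le j\le k$.

**Proof:** Let $v\in V_j$ have parent $u$. By (1),
$$
-S_v'\le a_j\mathrm E[Y_uY_v]+(1-a_j)\mathrm E[Y_vZ_v].
$$
The second expectation is at most $qS_v+\epsilon_j$. The average of the first over $v\in F(u)$ equals $\mathrm E[Y_uZ_u]$, which is at most $qS_u+\epsilon_{j-1}$. We average over all $v\in V_j$ and subtract $-q'=q^2$, obtaining
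$$
-D_j'\le a_jqD_{j-1}+(1-a_j)qD_j+a_j\epsilon_{j-1}+\epsilon_j.
$$

The function $D_j$ is the average of $\mathrm E(Z_u-q)$ over $u\in V_{j-1}$, so $|D_j|\le\epsilon_{j-1}$. Consequently,
$$
\begin{aligned}
-\{(1+t)D_j\}'&=(1+t)(-D_j'-qD_j)\\
&\le a_jD_{j-1}+4a_j\epsilon_{j-1}+2\epsilon_j\\
&\le a_jD_{j-1}+6\theta\sigma_j.
\end{aligned}
$$
The last line uses Claim A and $a_j\sigma_{j-1}=\sigma_j$.

By (2), $D_j(1)\le\eta\le\theta\sigma_j$. Integration from $t$ to 1 therefore gives
$$
(1+t)D_j(t)\le a_j\int_t^1D_{j-1}(s)\,ds+8\theta\sigma_j.
$$
Multiplying by $q(t)\le1$ proves the claim. ∎

To complete the proof of Proposition 1, divide Claim C by $\sigma_j$:
$$
D_j/\sigma_j\le T(D_{j-1}/\sigma_{j-1})+8\theta.
$$
The operator $T$ is linear, preserves pointwise inequalities, and satisfies $T1\le1$. Starting from Claim B, we obtain
$$
D_k/\sigma_k\le T^kf+(8k+3)\theta.
$$
At $t=0$ the left side is zero. The right side is $-\mu+(8k+3)\theta$, which is negative by Condition 2. This contradiction proves Proposition 1. ∎

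### 4.4 Proofs of Theorems 1 and 2

*Step I: Random order.* Let $\ell\ge4/\eta^2$, and suppose that $H^{(\ell)}$ has a $(1/2-\eta/2)$-selectable RCRS. Lemma 3 gives an admissible family on $H$ with guarantee $1/2-\eta$, contrary to Proposition 1. The edge probabilities of $H^{(\ell)}$ are at most $1/\ell$, while $\eta$ does not depend on $\ell$. This proves Theorem 1.

*Step II: Poisson arrivals.* For any policy, the processes counting its accepted requests form an admissible family, with the filtration generated by the requests and the policy's internal randomness. We pass from selection probabilities to rewards by the usual duality argument (Chekuri et al., 2014; Lee and Singla, 2018).

Let $\mathcal K$ be the set of vectors $(\mathrm EN_e(1)/x_e)_e$ produced by policies. It is convex, because policies can be mixed at time 0. By Proposition 1, it is disjoint from the open convex set
$$
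\mathcal O=\{z:\ z_e>\tfrac12-\eta\text{ for all }e\}.
$$
Hence there is a nonzero vector $\nu$ with $\nu^Tz\le\nu^Tz'$ for all $z\in\mathcal K$ and $z'\in\mathcal O$. Each coordinate of $z'$ can be increased without bound, so $\nu\ge0$. Taking the infimum over $z'$ gives
$$
\sum_e\nu_ez_e\le(\tfrac12-\eta)\sum_e\nu_e\qquad\text{for all }z\in\mathcal K.
$$
With $w_e=\nu_e/x_e$, the left side is the policy's expected reward, and $\sum_e\nu_e=\sum_ew_ex_e$ is the fluid bound. This proves Theorem 2. ∎

### 4.5 Proof of (5)

We continue to assume an admissible family with guarantee $1/2-\eta$. By Claim A and Section 4.1, both $\epsilon_0$ and $\eta$ are at most $10^{-8}$. The rates of $e_1,e_2,e_3$ are $0.4995$, $0.4995$ and $0.5005$.

Write $N_i$ and $\alpha_i$ for $N_{e_i}$ and $\alpha_{e_i}$. Let $N_0=\sum_{v\in F(r)}N_{rv}$ indicate that $r$ has been matched to a child. Its intensity satisfies $\alpha_0\le\beta Z_r\le\beta$. Define
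$$
\phi(t)=\mathrm E\bigl[N_0(t)\{1-N_3(t)\}\bigr].
$$
At most one edge of the triangle is selected. If none is, then $b_1$ and $b_2$ are free, and $r$ is either free or matched to a child. Hence
$$
p(1)+\phi(1)+\sum_{i=1}^3\mathrm EN_i(1)=1.\tag{8}
$$
The three rates sum to $(3-\beta)/2$, so
$$
p(1)\le\frac14+\frac\beta4+\frac{3\eta}2-\phi(1).\tag{9}
$$
Suppose that (5) fails. We will show that $\phi(1)\ge0.252\,\beta$, which contradicts (9).

First, (8) gives
$$
\mathrm EN_3(1)\le\tfrac34+\tfrac32\gamma-0.999\left(\tfrac12-\eta\right)\le0.251.
$$
Since also $\mathrm EN_3(t)\le0.5005\,t$, we have
$$
\mathrm EN_3(t)\le0.502\min\{t,\tfrac12\}.\tag{10}
$$

Next, split the rate at which $r$ is matched to a child according to whether $e_3$ has already been selected:
$$
h_0=\beta^{-1}\mathrm E[\alpha_0(1-N_3)],\qquad h_1=\beta^{-1}\mathrm E[\alpha_0N_3].
$$
Then $0\le h_0\le1$, and the guarantee gives $\int_0^1(h_0+h_1)\,dt\ge\frac12-\eta$. Moreover,
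$$
h_1\le\mathrm E[Z_rN_3]\le q\,\mathrm EN_3+\epsilon_0.
$$
Direct integration gives
$$
\int_0^1q(t)\min\{t,\tfrac12\}\,dt=\tfrac12-\log\tfrac32+\tfrac12\log\tfrac43<0.2384.
$$
Together with (10), this yields $\int_0^1h_1\,dt\le0.1197$. Hence
$$
\int_0^1h_0\,dt\ge0.38,\qquad \int_0^1t\,h_0(t)\,dt\ge\frac{0.38^2}2=0.0722.\tag{11}
$$
The second inequality holds because, among functions with values in $[0,1]$ and a given integral, the indicator of an initial interval has the smallest first moment.

Finally, $N_0$ and $N_3$ have no common jumps, and $\alpha_3\le0.5005\,(1-N_3)$. The product rule therefore gives
$$
\phi'=\beta h_0-\mathrm E[N_0\alpha_3]\ge\beta h_0-0.5005\,\phi,\qquad\phi(0)=0.
$$
Using $e^{-0.5005(1-t)}\ge0.606\,(1+t/2)$ and (11), we obtain
$$
\phi(1)\ge\beta\int_0^1e^{-0.5005(1-t)}h_0(t)\,dt\ge0.606\,(0.38+0.0361)\,\beta>0.252\,\beta.
$$
Since $0.002\,\beta=2\gamma$, inequality (9) now gives
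$$
p(1)\le\tfrac14-2\gamma+\tfrac32\eta<\tfrac14-\tfrac32\gamma.
$$
This contradicts the supposed failure of (5), and so (5) holds. ∎
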